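\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\wt}{\mathrm{wt}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{Non-Adaptive Coin Weighing with a Linear Number of Counterfeit Coins}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Recovering a binary vector from sums of its entries is the common core of coin weighing, quantitative group testing and signature coding for the adder channel. Suppose that $k=\alpha n$ of $n$ coins are counterfeit and that all weighings are fixed in advance. The classical entropy bound says that $(2H(\alpha)+o(1))\,n/\log_2 n$ weighings are needed, and this many suffice if a vanishing probability of error is allowed. We settle whether the bound can be attained without error: it cannot, for any $0<\alpha<1/2$. For all $n/4\le k\le 3n/4$ we determine the optimal number of weighings, which is $(2+o(1))\,n/\log_2 n$. To first order, knowing $k$ is therefore of no use in this range. In the other direction, we combine signed binary expansions with a parity construction to improve the random coding bound for all $\alpha<1/6$. As applications, we obtain the asymptotic metric dimension of the Johnson graphs $J(n,k)$ with $n/4\le k\le 3n/4$, and the worst-case query complexity of the pooled data problem whenever two labels each cover at least a quarter of the population.
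\end{abstract}

\section{Introduction}

\IEEEPARstart{M}{any} measurement systems report only aggregates. A quantitative assay returns the number of positive samples in a pool, a database returns a histogram of the selected records, and an adder channel returns the sum of the signatures of its active users. In each case one would like to recover the individual items from as few aggregates as possible. The measurements must often be \emph{non-adaptive}, that is, chosen before any outcome is seen.

The basic model is the coin weighing problem of S\"oderberg and Shapiro~\cite{SS}. Each of $n$ coins is genuine or counterfeit, and a weighing reveals how many coins in a chosen subset are counterfeit. Let $m(n)$ be the least number of non-adaptive weighings that always identify the counterfeit coins. Erd\H{o}s and R\'enyi~\cite{ER} proved the lower bound, and Lindstr\"om~\cite{L65} and Cantor and Mills~\cite{CM} the upper bound, in
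\begin{equation}\label{eq:classical}
m(n)=(2+o(1))\frac{n}{\log n}.
\end{equation}
All logarithms are to base two.

Much less is known when the number $k$ of counterfeit coins is given. Let $m(n,k)$ be the corresponding optimum. The entropy argument, used in this setting by Djackov~\cite{D75} and Lindstr\"om~\cite{L75}, gives $m(n,k)\ge(2+o(1))\log\binom nk/\log k$ as $k\to\infty$ with $k\le n/2$. Grebinski and Kucherov~\cite{GK} showed that random weighings come within a factor of about two of this bound for sparse vectors. For $k=\alpha n$, with $H$ denoting the binary entropy function, the two methods and~\eqref{eq:classical} yield
\begin{equation}\label{eq:old}
H(\alpha)-o(1)\;\le\;\frac{m(n,k)\log n}{2n}\;\le\;\min\{1,\,H(2\alpha)+2\alpha\}+o(1),\qquad 0<\alpha\le\tfrac12 .
\end{equation}
The same two exponents arise for sets of integers whose small subsets have distinct sums~\cite{CDD}. The two sides of~\eqref{eq:old} agree only at $\alpha=1/2$, and the right-hand side is below $1$ only for $\alpha<0.1135\ldots$

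If the counterfeit set is random and a vanishing error probability is tolerated, the gap disappears. El Alaoui \emph{et al.}~\cite{EA} and Scarlett and Cevher~\cite{SC} showed that the entropy bound is then the exact threshold. This leaves the question of whether a design that works for \emph{every} counterfeit set can also meet the entropy bound. For $\alpha=1/2$ the structured designs of~\cite{L65,CM} do so. We know of no earlier lower bound that exceeds the left-hand side of~\eqref{eq:old} for any $\alpha$.

We answer the question in the negative for every $0<\alpha<1/2$. Our main result, Theorem~\ref{th:main}, is that
\[
m(n,k)=(2+o(1))\frac{n}{\log n}\qquad\text{for all } \frac n4\le k\le\frac{3n}4 .
\]
We also improve the right-hand side of~\eqref{eq:old} for all $\alpha<1/6$. The density at which knowledge of $k$ stops saving a constant fraction of the weighings thus lies between $1/6$ and $1/4$. We do not determine the constant for $\alpha<1/4$, and we do not narrow the factor of two for $k=o(n)$.

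The lower bound is short. We feed the design with inputs that violate the promise on $k$, and observe that inputs with equal outcomes form an error-correcting code. The passage from distinct sums to codes is classical, and Graham and Sloane~\cite{GS} used it to construct codes. Here it serves as a converse. The upper bound uses the idea from~\cite{L65} of producing large coefficients by alternating sums of $0/1$ weighings. It also uses the counting of non-adjacent forms familiar from arithmetic codes~\cite[Ch.~12]{vL}, and a union bound in the manner of~\cite{ER,GK}.

Section~\ref{sec:prelim} fixes notation and restates the problem in terms of kernels. Section~\ref{sec:upper} contains the construction and Section~\ref{sec:lower} the lower bounds. Section~\ref{sec:appl} treats Johnson graphs and pooled data, and Section~\ref{sec:open} collects the questions that remain.

\section{Problem Statement and Preliminaries}\label{sec:prelim}

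We write $[n]=\{1,\ldots,n\}$, and $\wt(\bv)$ for the number of nonzero entries of a vector $\bv$. A design with $m$ weighings is a matrix $M\in\{0,1\}^{m\times n}$. If $\bx\in\{0,1\}^n$ marks the counterfeit coins, the outcome is $M\bx$, computed over the integers. We call $M$ \textit{\textbf{$k$-detecting}} if $M\bx\ne M\bx'$ for all distinct $\bx,\bx'\in\{0,1\}^n$ of weight $k$. Thus $m(n,k)$ is the least number of rows of a $k$-detecting matrix.

Clearly $m(n,k)\le m(n)$. Complementing $\bx$ shows that $m(n,k)=m(n,n-k)$, so we may assume $k\le n/2$. For $0<\alpha\le1/2$, put
\[
\underline c(\alpha)=\liminf_{n\to\infty}\frac{m(n,\lfloor\alpha n\rfloor)\log n}{2n},
\qquad
\overline c(\alpha)=\limsup_{n\to\infty}\frac{m(n,\lfloor\alpha n\rfloor)\log n}{2n}.
\]
A vector in $\{-1,0,1\}^n$ is \emph{balanced} if its entries sum to zero. Both of our bounds start from the following reformulation.

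\begin{claim}\label{cl:kernel}
Let $k\le n/2$. A matrix $M$ is $k$-detecting if and only if $M\bv\ne\zero$ for every nonzero balanced $\bv\in\{-1,0,1\}^n$ with $\wt(\bv)\le2k$.
\end{claim}
\begin{IEEEproof}
The difference of two distinct binary vectors of weight $k$ is nonzero, balanced and of weight at most $2k$. Conversely, let $\bv$ have $j$ entries $1$ and $j$ entries $-1$, where $1\le j\le k$. It has $n-2j\ge k-j$ zero entries. Choose $k-j$ of these positions and add them both to the positive and to the negative support of $\bv$. This gives two sets of size $k$ whose indicator vectors differ by $\bv$.
\end{IEEEproof}

In particular, for $k\le n/2$ a $k$-detecting matrix is $j$-detecting for every $j\le k$. With one more weighing, of all the coins, it identifies any set of \emph{at most} $k$ counterfeit coins. Our asymptotic bounds for $k\le n/2$ therefore also hold for that version of the problem.

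\begin{example}\label{ex:small}
The matrix
\[
M=\begin{pmatrix}1&1&0&0\\1&0&1&0\end{pmatrix}
\]
has distinct columns, so it is $1$-detecting. Its only nonzero balanced kernel vectors are $\pm(1,-1,-1,1)$. It is not $2$-detecting, since $1001$ and $0110$ have the same outcome. These two inputs differ in all four positions, however, and they are the only pair of equal weight that $M$ confuses. A design for one counterfeit coin has thus been forced to distinguish almost all inputs of any given weight. Section~\ref{sec:lower} shows that a similar effect occurs whenever $k\ge n/4$.
\end{example}

\section{A Constructive Upper Bound for $k$-Detecting Matrices}\label{sec:upper}

The exponent $H(2\alpha)+2\alpha$ in~\eqref{eq:old} comes from a union bound over all vectors $\bv$ in Claim~\ref{cl:kernel}. We reduce the number of events in this union. We split the coins into blocks of $r$ and give the coins of a block the coefficients $1,2,\ldots,2^{r-1}$. Since $2-1=1$, $4-1=2+1$, and so on, many different vectors $\bv$ produce the same vector of block sums, and only the block sums need to be tested.

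Two ingredients are needed: a way to realize these coefficients by $0/1$ weighings while wasting only a small fraction of the rows, and a count of the possible block sums.

Fix integers $r,L\ge2$, and let
\[
\Omega=\{0,1,\ldots,L\}^r,\qquad \Omega^*=\{1,\ldots,L\}^r,\qquad u=|\Omega^*|=L^r .
\]
For $\bb\in\Omega^*$ and $f:\Omega\to\mathbb Z$, define the linear functional
\[
\pi_{\bb}(f)=\sum_{S\subseteq[r]}(-1)^{|S|}f(\bb^S),
\]
where $\bb^S$ is obtained from $\bb$ by replacing the coordinates in $S$ with $0$.

\begin{lemma}\label{lem:gadget}
For every $\bb\in\Omega^*$ and $0\le j\le r-1$ there is a set $U(\bb,j)\subseteq\Omega$ whose indicator function satisfies, for all $\bb'\in\Omega^*$,
\[
\pi_{\bb'}\big(\one_{U(\bb,j)}\big)=
\begin{cases}2^j,&\text{if }\bb'=\bb,\\0,&\text{otherwise.}\end{cases}
\]
\end{lemma}
\begin{IEEEproof}
For $T\subseteq[r]$, let $P_T$ be the set of points $\bp\in\Omega$ that differ from $\bb$ exactly in the coordinates of $T$. These $2^r$ sets are disjoint. The indicator function of $P_T$ is a product $\prod_t f_t(p_t)$, where $f_t$ is the indicator of $\{b_t\}$ for $t\notin T$ and one minus this indicator for $t\in T$. Hence
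\[
\pi_{\bb'}(\one_{P_T})=\prod_{t=1}^r\big(f_t(b'_t)-f_t(0)\big).
\]
Since $b_t\neq0$, the $t$-th factor vanishes unless $b'_t=b_t$. In that case it equals $1$ for $t\notin T$ and $-1$ for $t\in T$. The product is therefore $(-1)^{|T|}$ if $\bb'=\bb$, and $0$ otherwise. There are $2^{r-1}$ sets $T$ of even size, and we let $U(\bb,j)$ be the union of $P_T$ over any $2^j$ of them.
\end{IEEEproof}

\begin{example}
Let $r=2$, so that $\pi_{\bb}(f)=f(b_1,b_2)-f(0,b_2)-f(b_1,0)+f(0,0)$. We may take $U(\bb,0)=\{\bb\}$, and let $U(\bb,1)$ consist of $\bb$ and all points that lie neither in its row nor in its column. Among the four points used by $\pi_{\bb}$, the second set contains $(b_1,b_2)$ and $(0,0)$, which gives the value $2$. In this way $(L+1)^2$ weighings provide $L^2$ equations with coefficients in $\{0,1,2\}$.
\end{example}

We now define the random design. Let $N=\lceil n/r\rceil$ and label the coins by pairs $(i,j)$ with $i\in[N]$ and $0\le j\le r-1$; the last block may be incomplete. For an integer $g$ specified later, choose points $\bb_{a,i}\in\Omega^*$, for $a\in[g]$ and $i\in[N]$, independently and uniformly. The matrix $M$ has one row for each pair $(a,\bp)\in[g]\times\Omega$, and
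\begin{equation}\label{eq:design}
M_{(a,\bp),(i,j)}=1\quad\text{if and only if}\quad \bp\in U(\bb_{a,i},j).
\end{equation}
For $\bv\in\{-1,0,1\}^n$, let $\bz(\bv)\in\mathbb Z^N$ have entries $z_i=\sum_j2^jv_{i,j}$. Then $|z_i|<2^r$. A nonempty signed sum of distinct powers of two is nonzero, so $\bz(\bv)\ne\zero$ whenever $\bv\ne\zero$.

\begin{claim}\label{cl:buckets}
If $M\bv=\zero$, then $\bz=\bz(\bv)$ satisfies, for each $a\in[g]$,
\begin{equation}\label{eq:buckets}
\sum_{i:\ \bb_{a,i}=\bb}z_i=0\qquad\text{for all }\bb\in\Omega^*.
\end{equation}
\end{claim}
\begin{IEEEproof}
The rows with first index $a$ say that the function $\sum_{i,j}v_{i,j}\one_{U(\bb_{a,i},j)}$ vanishes on $\Omega$. Apply $\pi_{\bb}$ and use Lemma~\ref{lem:gadget}.
\end{IEEEproof}

To estimate the probability of~\eqref{eq:buckets}, we use the Littlewood--Offord inequality of Erd\H{o}s~\cite{E45}: a uniformly random subset of $t$ nonzero real numbers has any prescribed sum with probability at most $\binom{t}{\lfloor t/2\rfloor}2^{-t}\le(t+1)^{-1/2}$.

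\begin{lemma}\label{lem:prob}
Fix $a\in[g]$ and $\bz\in\mathbb Z^N$ with $\wt(\bz)=w\ge1$. Then~\eqref{eq:buckets} holds with probability at most
\[
\min\Big\{\tfrac12,\ \big(u/\sqrt w\,\big)^{u-1}\Big\}.
\]
\end{lemma}
\begin{IEEEproof}
Pick $i$ with $z_i\ne0$ and condition on all points other than $\bb_{a,i}$. At most one of the $u$ values of $\bb_{a,i}$ makes every sum in~\eqref{eq:buckets} vanish. This gives the first bound.

For the second, fix $\bb_0\in\Omega^*$. In the support of $\bz$, choose disjoint sets $I_{\bb}$ of size $s=\lfloor w/(u-1)\rfloor$, one for each $\bb\in\Omega^*\setminus\{\bb_0\}$. Call $i\in I_{\bb}$ \emph{free} if $\bb_{a,i}\in\{\bb,\bb_0\}$, and let $t_{\bb}$ be the number of free indices in $I_{\bb}$. The $t_{\bb}$ are independent binomial variables with parameters $s$ and $2/u$.

Condition on the set of free indices and on the points $\bb_{a,i}$ of all other indices. Each free index then chooses independently and uniformly between its two values. The sums in~\eqref{eq:buckets} with $\bb\ne\bb_0$ are conditionally independent. Each is a constant plus a random subset sum of $t_{\bb}$ nonzero numbers. The probability of~\eqref{eq:buckets} is therefore at most $\prod_{\bb\ne\bb_0}\mathbb E\,(t_{\bb}+1)^{-1/2}$.

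A binomial variable $t$ with parameters $s$ and $p$ satisfies $\mathbb E\,(t+1)^{-1}\le1/((s+1)p)$. Since $s+1\ge w/u$, the Cauchy--Schwarz inequality bounds each factor by $(u^2/(2w))^{1/2}\le u/\sqrt w$.
\end{IEEEproof}

It remains to count the vectors $\bz(\bv)$. Define
\[
\varphi(\delta)=(1-\delta)\,H\Big(\frac{\delta}{1-\delta}\Big)+\delta,\qquad 0\le\delta\le\frac13 .
\]
We have $\varphi'(\delta)=\log\frac{2(1-2\delta)^2}{\delta(1-\delta)}$, so $\varphi$ increases strictly from $\varphi(0)=0$ to $\varphi(1/3)=1$.

\begin{lemma}\label{lem:count}
Let $0<\alpha\le1/6$ and $\cZ=\{\bz(\bv):\bv\in\{-1,0,1\}^n,\ 1\le\wt(\bv)\le2\alpha n\}$. Then
\[
|\cZ|\le(n+1)\,2^{(r+2)N\varphi(2\alpha)} .
\]
\end{lemma}
\begin{IEEEproof}
Every integer has a unique expansion $\sum_je_j2^j$ with $e_j\in\{-1,0,1\}$ and no two adjacent nonzero digits. This \emph{non-adjacent form} has the least weight among all expansions with digits in $\{-1,0,1\}$, and for an integer of absolute value below $2^r$ it has at most $r+1$ digits~\cite{R60},~\cite[Ch.~12]{vL}.

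Write each entry of $\bz\in\cZ$ in non-adjacent form with $r+1$ digits, and concatenate these strings with one zero between consecutive ones. Put $n'=(r+2)N\ge n$. We obtain an injection from $\cZ$ into the strings over $\{-1,0,1\}$ of length $n'-1$ and weight at most $2\alpha n$ with no adjacent nonzero symbols. The number of such strings of weight $w$ is
\[
\binom{n'-w}{w}2^w\le2^{n'\varphi(w/n')}\le2^{n'\varphi(2\alpha)} .
\]
Summing over $w$ gives the bound.
\end{IEEEproof}

We can now state the result of this section.

\begin{theorem}\label{th:upper}
For $0<\alpha<1/6$,
\[
\overline c(\alpha)\le\varphi(2\alpha)=(1-2\alpha)\,H\Big(\frac{2\alpha}{1-2\alpha}\Big)+2\alpha<\min\{1,\,H(2\alpha)+2\alpha\}.
\]
\end{theorem}
\begin{IEEEproof}
Fix $r$, $L$ and $\epsilon>0$. Put $\gamma=(1+2/r)\varphi(2\alpha)$, so that $|\cZ|\le2^{(\gamma+o(1))n}$ by Lemma~\ref{lem:count}, and take
\[
g=\Big\lceil\frac{2(\gamma+\epsilon)\,n}{(u-1)\log n}\Big\rceil .
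\]
Say that $\bz\in\cZ$ \emph{survives} if~\eqref{eq:buckets} holds for all $a\in[g]$. These $g$ events are independent.

The number of $\bz\in\cZ$ with $\wt(\bz)\le n/\log^3n$ is at most
\[
\sum_{w\le n/\log^3n}(2^{r+1}n)^w=2^{O(n/\log^2n)} .
\]
By Lemma~\ref{lem:prob}, each survives with probability at most $2^{-g}$, and $g$ is of order $n/\log n$. By the same lemma, every other $\bz\in\cZ$ survives with probability at most
\[
\Big(\frac{u\log^{3/2}n}{\sqrt n}\Big)^{(u-1)g}\le2^{-(\gamma+\epsilon-o(1))n}.
\]
Hence the expected number of survivors tends to zero. For large $n$ there is a choice of the points $\bb_{a,i}$ with no survivor. By Claims~\ref{cl:kernel} and~\ref{cl:buckets}, the matrix~\eqref{eq:design} is then $\lfloor\alpha n\rfloor$-detecting. It has $g(L+1)^r$ rows, so
\[
\overline c(\alpha)\le\frac{(L+1)^r}{L^r-1}\Big(\Big(1+\frac2r\Big)\varphi(2\alpha)+\epsilon\Big).
\]
Let $L\to\infty$, then $r\to\infty$ and $\epsilon\to0$.

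Finally, $\varphi(2\alpha)<\varphi(1/3)=1$, and strict concavity of $H$ gives $(1-\delta)H(\delta/(1-\delta))<H(\delta)$ for $\delta=2\alpha$.
\end{IEEEproof}

\section{Lower Bounds on $k$-Detecting Matrices}\label{sec:lower}

The classical bound applies the entropy argument to a random input of weight $k$. The condition in Claim~\ref{cl:kernel} involves only differences, so it also restricts the behaviour of $M$ on inputs of every other weight. We therefore apply the entropy argument to a uniformly random element of $\{0,1\}^n$.

Let $A(n,d)$ be the largest size of a binary code of length $n$ with minimum Hamming distance at least $d$. By a \emph{class} of $M$ we mean a nonempty fiber of the map $\bx\mapsto(M\bx,\wt(\bx))$ on $\{0,1\}^n$.

\begin{claim}\label{cl:code}
If $k\le n/2$ and $M$ is $k$-detecting, then any two distinct vectors in the same class of $M$ are at Hamming distance at least $2k+2$.
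\end{claim}
\begin{IEEEproof}
Their difference is a nonzero balanced vector in the kernel of $M$. Its weight is even, and it exceeds $2k$ by Claim~\ref{cl:kernel}.
\end{IEEEproof}

\begin{lemma}\label{lem:transfer}
For all $1\le k\le n/2$,
\[
m(n,k)\ge\frac{2\big(n-\log A(n,2k+2)-\log(n+1)\big)}{\log n+4}.
\]
\end{lemma}
\begin{IEEEproof}
Let $M$ be $k$-detecting with $m$ rows, let $\bX$ be uniform on $\{0,1\}^n$, and write $\mathsf H$ for Shannon entropy. An integer-valued random variable of variance $\sigma^2$ has entropy at most $\frac12\log\big(2\pi e(\sigma^2+\frac1{12})\big)$~\cite{CT}. Each entry of $M\bX$ has variance at most $n/4$, so its entropy is at most $\frac12\log n+2$. By Claim~\ref{cl:code}, every class has at most $A(n,2k+2)$ elements. Consequently,
\begin{align*}
n=\mathsf H(\bX)&\le\mathsf H(M\bX)+\mathsf H(\wt(\bX))+\mathsf H\big(\bX\mid M\bX,\wt(\bX)\big)\\
&\le m\big(\tfrac12\log n+2\big)+\log(n+1)+\log A(n,2k+2).
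\end{align*}
Solving for $m$ gives the stated bound.
\end{IEEEproof}

When $k\ge n/4$, the distance $2k+2$ exceeds half the length, and the classes are small by Plotkin's argument. This yields our main result.

\begin{theorem}\label{th:main}
For all $n/4\le k\le3n/4$,
\[
\frac{2n-4\log(n+1)}{\log n+4}\le m(n,k)\le m(n).
\]
In particular, $m(n,k)=(2+o(1))\,n/\log n$ uniformly in this range, and $\underline c(\alpha)=\overline c(\alpha)=1$ for $1/4\le\alpha\le1/2$.
\end{theorem}
\begin{IEEEproof}
By symmetry, assume $k\le n/2$. Take a code with $K$ words and minimum distance at least $2k+2$, and write its words as vectors in $\{-1,1\}^n$. Any two of them have inner product at most $n-2(2k+2)\le-4$. The squared norm of their sum is nonnegative and at most $Kn-4K(K-1)$, so $K\le n/4+1$. Thus $A(n,2k+2)\le n+1$, and Lemma~\ref{lem:transfer} gives the lower bound. The asymptotic statement follows from~\eqref{eq:classical}.
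\end{IEEEproof}

For smaller densities we use two standard estimates. For fixed $0<\delta<1/2$ and $d\ge\delta n$, the Elias--Bassalygo bound~\cite[Ch.~5]{vL} and the first linear programming bound~\cite{MRRW} state that
\begin{equation}\label{eq:codes}
\frac1n\log A(n,d)\le\min\Big\{1-H\Big(\frac{1-\sqrt{1-2\delta}}2\Big),\ H\Big(\frac12-\sqrt{\delta(1-\delta)}\Big)\Big\}+o(1).
\end{equation}

\begin{theorem}\label{th:lower}
For $0<\alpha<1/4$,
\[
\underline c(\alpha)\ge\max\Big\{H\Big(\frac{1-\sqrt{1-4\alpha}}2\Big),\ 1-H\Big(\frac12-\sqrt{2\alpha(1-2\alpha)}\Big)\Big\}.
\]
\end{theorem}
\begin{IEEEproof}
For $k=\lfloor\alpha n\rfloor$ we have $2k+2>2\alpha n$. Insert~\eqref{eq:codes} with $\delta=2\alpha$ into Lemma~\ref{lem:transfer}.
\end{IEEEproof}

\begin{corollary}\label{cor:strict}
For every $0<\alpha<1/2$ one has $\underline c(\alpha)>H(\alpha)$.
\end{corollary}
\begin{IEEEproof}
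For $\alpha\ge1/4$ this follows from Theorem~\ref{th:main}. For $\alpha<1/4$, the number $\omega=(1-\sqrt{1-4\alpha})/2$ satisfies $\omega-\omega^2=\alpha$. Hence $\alpha<\omega<1/2$, and Theorem~\ref{th:lower} gives $\underline c(\alpha)\ge H(\omega)>H(\alpha)$.
\end{IEEEproof}

Together with~\cite{EA,SC}, the corollary shows that zero error costs a constant factor more weighings than vanishing error at every density $0<\alpha<1/2$. Table~\ref{tab:bounds} compares the bounds. Any sharper estimate of $A(n,d)$ can be substituted into Lemma~\ref{lem:transfer} in the same way.

\begin{table}[ht]
\centering
\caption{Bounds on the number of weighings, in units of $2n/\log n$ (rounded outward)}
\label{tab:bounds}
\begin{tabular}{l|cccccc}
\hline
$\alpha$ & $0.05$ & $0.10$ & $0.15$ & $0.20$ & $1/4$ & $1/3$\\
\hline
Lower bound in~\eqref{eq:old} & $0.286$ & $0.468$ & $0.609$ & $0.721$ & $0.811$ & $0.918$\\
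Theorems~\ref{th:main} and~\ref{th:lower} & $0.298$ & $0.531$ & $0.749$ & $0.918$ & $1$ & $1$\\
Theorem~\ref{th:upper} and~\eqref{eq:classical} & $0.553$ & $0.850$ & $0.990$ & $1$ & $1$ & $1$\\
Upper bound in~\eqref{eq:old} & $0.569$ & $0.922$ & $1$ & $1$ & $1$ & $1$\\
\hline
\end{tabular}
\end{table}

\section{Pools of Fixed Size and Nonbinary Labels}\label{sec:appl}

We apply Theorem~\ref{th:main} to two variants of the problem. In the first, every weighing must contain exactly $k$ coins. In the second, the items have more than two types.

\subsection{The Metric Dimension of Johnson Graphs}

The vertices of the Johnson graph $J(n,k)$ are the $k$-subsets of $[n]$, and the distance between $S$ and $T$ is $k-|S\cap T|$. Its \emph{metric dimension} $\beta(n,k)$ is the least size of a set of vertices such that every vertex is determined by its distances to them. Equivalently, it is the least number of rows of a $k$-detecting matrix all of whose rows have weight $k$. Bailey \emph{et al.}~\cite{Bailey} gave constructions and raised the problem of determining $\beta(n,k)$. For recent related work, see Drera and Spiga~\cite{DS} and Kjos-Hanssen~\cite{KH}.

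Clearly $\beta(n,k)\ge m(n,k)$. For the other direction, we pad the classical designs so that all weighings have the same size.

\begin{lemma}\label{lem:pad}
Let $s=\lceil n/\log^2n\rceil$. Uniformly for $s\le k\le n/2$, one has $\beta(n,k)\le(2+o(1))\,n/\log n$.
\end{lemma}
\begin{IEEEproof}
Partition $[n]$ into a set $R$ of size $s$ and blocks $B_1,\ldots,B_t$ of size at most $s$, with $t\le n/s$. For $0\le j\le s$, fix $R_j\subseteq R$ of size $j$. Let $C$ be a set of size $k-1$ disjoint from $R$, and let $C_i$ be a set of size $k-s$ disjoint from $R\cup B_i$. Let $\cQ_i$ be a family of at most $m(s)$ weighings inside $B_i$ that identifies every subset of $B_i$. We use the following sets, all of size $k$:
\begin{itemize}
\item $C\cup\{\rho\}$ for each $\rho\in R$;
\item $C_i\cup Q\cup R_{s-|Q|}$ for each $i\in[t]$ and each $Q\in\cQ_i\cup\{\emptyset,B_i\}$.
\end{itemize}
By~\eqref{eq:classical}, their number is at most $s+(n/s)(m(s)+2)=(2+o(1))\,n/\log n$.

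Suppose that $\bx$ and $\bx'$ have weight $k$ and the same outcomes. Put $\bv=\bx-\bx'$ and $\bv(S)=\sum_{\ell\in S}v_\ell$. The sets of the first kind show that $\bv$ has a constant value $\lambda$ on $R$. Comparing a set of the second kind with the one for $Q=\emptyset$ gives $\bv(Q)=\lambda|Q|$. Taking $Q=B_i$ and summing over the partition, we get $0=\bv([n])=\lambda n$, so $\lambda=0$. Hence $\bv(Q)=0$ for all $Q\in\cQ_i$, and $\bv$ vanishes on every block as well as on $R$.
\end{IEEEproof}

Since $J(n,k)$ and $J(n,n-k)$ are isomorphic, Theorem~\ref{th:main} and Lemma~\ref{lem:pad} give the following.

\begin{corollary}\label{cor:johnson}
Uniformly for $n/4\le k\le3n/4$, the metric dimension of $J(n,k)$ is $(2+o(1))\,n/\log n$.
\end{corollary}

For $k=(1/2+o(1))n$ the lower bound already follows from the classical entropy argument. The rest of the range needs Theorem~\ref{th:main}.

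\subsection{Pooled Data}

In the pooled data problem~\cite{EA,SC}, each of $n$ individuals carries one of $q\ge2$ labels. The class sizes $k_1\ge k_2\ge\cdots\ge k_q\ge1$ are known. A query is a subset of the individuals, and its answer lists how many of them carry each label. We require a fixed collection of queries to determine every labeling with the given class sizes. It turns out that only the second largest class matters.

\begin{claim}\label{cl:pooled}
The rows of $M$ form such a collection if and only if $M$ is $k_2$-detecting.
\end{claim}
\begin{IEEEproof}
Note that $k_2\le n/2$. If $M$ is $k_2$-detecting, then by Claim~\ref{cl:kernel} it is $k_a$-detecting for all $a\ge2$. The answers therefore determine the classes $2,\ldots,q$, and hence also the first class.

Otherwise, Claim~\ref{cl:kernel} gives disjoint sets $S,T$ with $1\le|S|=|T|\le k_2$ and $M\one_S=M\one_T$. Take a labeling with the given class sizes in which $S$ has label $1$ and $T$ has label $2$. Exchanging the labels of $S$ and $T$ changes neither the class sizes nor any answer.
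\end{IEEEproof}

\begin{corollary}\label{cor:pooled}
If $k_2\ge n/4$, then $(2+o(1))\,n/\log n$ non-adaptive queries are necessary and sufficient to determine every labeling with the given class sizes.
\end{corollary}
\begin{IEEEproof}
Combine Claim~\ref{cl:pooled} with Theorem~\ref{th:main}.
\end{IEEEproof}

\begin{example}
For $q$ classes of equal size, the threshold for vanishing error is $\frac{\log q}{q-1}\cdot\frac{2n}{\log n}$~\cite{EA,SC}. Corollary~\ref{cor:pooled} applies for $q\le4$. With four equally frequent labels, $(\frac43+o(1))\,n/\log n$ queries recover almost every labeling, while $(2+o(1))\,n/\log n$ are needed to recover all of them.
\end{example}

\section{Open Problems}\label{sec:open}

The results above leave the following questions.
\begin{itemize}
\item Let $\alpha^*$ be the infimum of the densities with $\underline c(\alpha)=1$. Theorems~\ref{th:upper} and~\ref{th:main} give $1/6\le\alpha^*\le1/4$. What is its value? Our lower bound uses only the minimum distance of the classes. It does not use the fact that they lie in translates of one real subspace.
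\item Does $\underline c(\alpha)/H(\alpha)$ stay bounded away from $1$ as $\alpha\to0$? The ratio given by Theorem~\ref{th:lower} tends to $1$, and the ratio given by Theorem~\ref{th:upper} tends to $2$.
\item The design~\eqref{eq:design} is random and comes with no efficient decoder. Can the bound of Theorem~\ref{th:upper} be attained by an explicit design that is decodable in polynomial time?
\end{itemize}

\end{document}
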